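\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newenvironment{demo}{\noindent\textbf{Proof :}\par\nopagebreak}{\hfill q.e.d.\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathfrak n}
\newcommand{\ab}{\mathfrak a}
\newcommand{\z}{\mathfrak z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Exp}{\mathbb E}
\newcommand{\av}[1]{\left\langle #1\right\rangle_L}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\bfseries Volume growth and asymptotic cones\\ of Ricci flat manifolds.}
\author{Claude}
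\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study complete Ricci flat manifolds of any dimension with quadratic curvature decay and more than quadratic volume growth. We prove that the order of growth cannot lie strictly between $2$ and $3$. If one asymptotic cone is self-similar, for instance if it is unique or is a metric cone, then the order of growth is an integer and this cone is locally a quotient of a Ricci flat cone of that dimension.
\end{abstract}

\section*{Introduction}

A complete Ricci flat manifold with maximal volume growth looks like a metric cone at large scales \cite{CC}, and it is asymptotically locally euclidean if its curvature lies in $L^{n/2}$ \cite{BKN}. V. Minerbe \cite{M1} replaced maximal growth by an inverse doubling condition with exponent larger than $2$, and showed that a weighted $L^{n/2}$ bound forces the curvature to be $o(r^{-2})$. This leads to two questions. Which orders of volume growth can occur, and what does the manifold look like at infinity?

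In dimension four, both have been answered. After the gap theorem of \cite{M2} and the hyperk\"ahler classifications \cite{ChCh,SZ}, M. Li and R. Zhang \cite{LZ} proved that a Ricci flat four-manifold with quadratic curvature decay has a unique asymptotic cone, which is a flat metric cone. In higher dimension, the theorems of \cite{M1,CL} concern manifolds with curvature $o(r^{-2})$. They leave out the main collapsed examples, which are the asymptotically locally conical manifolds, such as the $G_2$ manifolds of \cite{FHN}. These look at infinity like a circle bundle over a nonflat Ricci flat cone, so their curvature decays exactly quadratically. Our purpose is to show that a local product of a Ricci flat cone and a flat factor is the only self-similar model available.

Throughout, $(M^n,g)$ is a connected complete Ricci flat manifold, $r$ is the distance to a point $o$, and $V(t)$ is the volume of $B(o,t)$. We assume
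\begin{equation}\label{decay}
|\Rm|\leq C_o(1+r)^{-2}
\end{equation}
and, for some exponents $2<\nu_-\leq\nu_+$,
\begin{equation}\label{growth}
\forall\, t_2\geq t_1\geq 1,\qquad
C_o^{-1}\left(\frac{t_2}{t_1}\right)^{\nu_-}\leq\frac{V(t_2)}{V(t_1)}\leq C_o\left(\frac{t_2}{t_1}\right)^{\nu_+}.
\end{equation}
The upper bound always holds with $\nu_+=n$, so (\ref{growth}) is just the volume assumption of \cite{M1}. When $V(t)\asymp t^\nu$, one takes $\nu_-=\nu_+=\nu$. Nothing is assumed about holonomy, topology, injectivity radius or curvature integrals.

\begin{thm}[Volume growth gap]\label{gap}
If $M$ satisfies (\ref{decay}) and (\ref{growth}), then $\nu_+\geq3$. In particular, in any dimension, no complete Ricci flat manifold with quadratic curvature decay has $V(t)\asymp t^\nu$ with $2<\nu<3$.
\end{thm}

An asymptotic cone $(X,o)$ is a pointed Gromov-Hausdorff limit of $(M,R_i^{-2}g,o)$ with $R_i\to\infty$. We call it \emph{self-similar} if it carries a continuous one-parameter group $(\delta_s)$ which fixes $o$ and multiplies distances by $e^s$. A metric cone with vertex $o$ is self-similar, and so is the asymptotic cone whenever it is unique. The \emph{local models} of $X$ are the limits of the rescaled metrics, pulled back to small balls in tangent spaces at distance $\asymp R_i$ from $o$.

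\begin{thm}[Asymptotic cones]\label{main}
Assume that $M$ satisfies (\ref{decay}) and (\ref{growth}), and that one of its asymptotic cones $X$ is self-similar. Then $X$ is a metric cone, and there is an integer $k$ with
$$\nu_-\leq k\leq\nu_+$$
and the following property. Along some sequence of rescalings converging to $X$, every local model is locally a riemannian product
$$(dr^2+r^2h)\times\R^{n-k},\qquad \dim h=k-1,\quad \Ric_h=(k-2)h,$$
whose flat factor is collapsed in $X$. Thus $X\setminus\{o\}$ is locally a quotient of a $k$-dimensional Ricci flat cone by isometries.
\end{thm}

\begin{cor}[Integer growth]\label{unique}
Let $M$ be a complete Ricci flat manifold with quadratic curvature decay and $V(t)\asymp t^\nu$, $\nu>2$. If $M$ has a unique asymptotic cone, then $\nu$ is an integer, the asymptotic cone is a metric cone, and $M$ has finite topological type.
\end{cor}

Every Ricci flat cone of dimension $k\geq 3$ with smooth compact link occurs in theorem \ref{main}, and so do its quotients by tori. Both theorems fail without (\ref{decay}), and integrality fails below quadratic growth. We do not prove that the asymptotic cone is unique, and without self-similarity we claim only theorem \ref{gap}.

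\medskip

The paper has five sections. The first recalls the structure of collapsed limits \cite{Fu2,CFG,Lo2} and selects a family of limits which does not degenerate any further.

In the second, we follow the Killing fields of a limit along the gradient flow of the logarithm of the heat kernel. The entropy formula of \cite{Ni} gives an inequality which says, roughly, that if their lengths grow like $r^{p_i}$, then
$$\sum p_i^2\leq\sum p_i .$$
It also bounds the dimension of a suitable limit by its order of growth; compare \cite{Ye}.

The third section proves theorem \ref{gap}, which is now a question about two-dimensional limits. The conformal change and the Weyl reduction used there also appear in \cite{LZ}. In higher dimension one must in addition rule out nonabelian orbits.

The fourth section proves theorem \ref{main}. We first show that the monodromy of the Killing fields modulo brackets is finite. A Liouville theorem for closed one-forms then excludes the exponents $0<p_i<1$, and this forces equality above. Both steps use the refined Kato inequality to remove the singular point $o$; see \cite{AS} for related removability results.

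The last section contains corollaries and examples.

\tableofcontents

\section{Limits at infinity.}

Our laplacian is $\Delta=\operatorname{div}\nabla$. The letters $c,C$ denote positive constants which do not depend on the scale.

\subsection{Local models.}

Given $R_i\to\infty$, a subsequence of $(M,R_i^{-2}g,o,\vol/V(R_i))$ converges to a pointed metric measure space $(X,o,m)$. We still write $r$ for the distance to $o$, and we set $X^*=X\setminus\{o\}$, $B_R=\{r<R\}$ and $\Omega_R=\{R\leq r\leq2R\}$. On $X^*$ the convergence takes place with locally bounded curvature. We will use the following standard description \cite{Fu1,Fu2,CFG,Lo1,Lo2}.
\begin{itemize}
\item Each $x\in X^*$ has a local model, or \emph{chart}. This is a Ricci flat $n$-ball of radius $c\,r(x)$, with bounded geometry at that scale. The space $X^*$ is the quotient of the union of the charts by a closed pseudogroup $\G$ of local isometries. Isotropy groups are compact and the slice theorem holds.
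\item The elements of $\G$ near the identity are the flows of a locally constant sheaf $\n$ of nilpotent Lie algebras of Killing fields.
\item The principal orbits form a connected, open and dense riemannian manifold in $X^*$, of dimension $d=\dim X$. The measure $m$ is the quotient of the riemannian measure by a parallel Haar measure on $\n$.
\end{itemize}
A \emph{limit} means $X$ with all these data. A rescaled limit is a limit, once $m$ is normalized by $m(B_1)=1$. Every sequence of limits subconverges to a limit, with smooth convergence of the charts and convergence of the pseudogroups.

Functions and tensors on $X^*$ are understood as $\G$-invariant objects on the charts, and derivatives are computed there. A path is a finite chain of paths in charts, joined by elements of $\G$. Sections of $\n$ can be continued along paths. Set
$$\|Z\|^2=|Z|^2+r^2|\nabla Z|^2 .$$
Since $\nabla^2Z=\Rm*Z$, this norm changes by a bounded factor along a path of length $O(R)$ on which $r\asymp R$.

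If $Z\in\n$ vanishes at a point, then $\operatorname{ad}Z$ is both nilpotent and skew for this norm, so $Z$ is central. Hence it vanishes along the whole orbit. At a principal point it also acts trivially on the slice, so it is zero. Therefore $\dim\n=n-d$ and
$$m=w\,\vol_d,\qquad w=|Z_1\wedge\dots\wedge Z_{n-d}|,$$
for a suitable basis of $\n$. In a chart, the nonprincipal points consist of \emph{mirrors}, which are hypersurfaces with finite isotropy acting by a reflection on the slice, and of strata of codimension at least two.

For a horizontal vector $v$ at a principal point, O'Neill's formula reads
\begin{equation}\label{oneill}
\Ric_X(v,v)-\Hess_X\log w\,(v,v)=|T_v|^2+2|I_v|^2 .
\end{equation}
Here $T_v$ is the shape operator of the orbit, whose trace is $v(\log w)$, and $I$ is the integrability tensor of the horizontal distribution.

\subsection{Stable families.}

Let $\n=\n^1\supset\n^2\supset\cdots$ be the lower central series.

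\begin{defn}
A stable family is a nonempty set $\F$ of limits, closed under rescaling and under convergence, on which $d$ and all the $\dim\n^j$ are constant.
\end{defn}

The closure of the rescalings of any limit contains a stable family. Indeed, $d$ can only drop in a limit. When it does not drop, the algebras $\n$ converge, and the $\dim\n^j$ can only drop. So it suffices to minimize $d$, then $\sum\dim\n^j$, and to take the closure of the rescalings of a minimizer.

Inside a stable family, the orbit structure does not degenerate either. The quotients by $\G$ of the frame bundles of the charts are smooth $O(n)$-manifolds of constant dimension, so they converge smoothly without collapsing. By \cite{GK}, the diffeomorphisms realizing this convergence on compact sets can be chosen equivariant. Thus the strata converge, and each orbit in the limit is a smooth limit of orbits of the same type, with tubular neighbourhoods of a fixed size.

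We say that a point is \emph{$\delta$-thick} if $|Z|\geq\delta\|Z\|$ there for all $Z\in\n$. At such a point,
\begin{equation}\label{bracket}
|[Z,W]|\leq 2(\delta r)^{-1}|Z|\,|W| .
\end{equation}

\begin{lem}\label{uniform}
The following holds uniformly for $X$ in a stable family and $R>0$.
\begin{itemize}
\item[(a)] Any two points of $\Omega_R$ are joined by a path of length at most $CR$ on which $r\asymp R$.
\item[(b)] The $m$-proportion of $\Omega_R$ which is not $\delta$-thick tends to zero with $\delta$.
\item[(c)] On $\Omega_R$, $w+R|\nabla w|\leq C\,m(B_R)R^{-d}$. At its $\delta$-thick points, $w\geq c_\delta\, m(B_R)R^{-d}$.
\end{itemize}
\end{lem}

\begin{demo}
The connectedness in (a) is the RCA property of \cite{M1}: when $\Ric\geq0$ and inverse doubling holds with exponent larger than $1$, any two points of $S(o,R)$ are joined inside $\overline{B(o,R)}\setminus B(o,cR)$. Doubling bounds the length, and the statement passes to the limit. Part (b) follows from compactness, since the nonprincipal set has measure zero.

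By (a), the function $w+R|\nabla w|$ on $\Omega_R$ is at most $C_\delta$ times the value of $w$ at any $\delta$-thick point of $\Omega_R$. By compactness, $\Omega_R$ and its $\delta$-thick part have $d$-volume $\asymp R^d$ for small $\delta$. Since $m(\Omega_R)\asymp m(B_R)$, we obtain (c).
\end{demo}

\begin{lem}\label{exponent}
A stable family $\F$ has an exponent $\nu\in[\nu_-,\nu_+]$ such that
\begin{equation}\label{lower}
m(B_{R_2})\geq c_\epsilon(R_2/R_1)^{\nu-\epsilon}\,m(B_{R_1})
\end{equation}
for all $X\in\F$, $R_2\geq R_1>0$ and $\epsilon>0$, while some $X\in\F$ satisfies $m(B_R)\leq R^\nu$ for all $R\geq1$. We call such an $X$ extremal.
\end{lem}

\begin{demo}
Let $a(L)$ be the minimum of $\log m(B_{e^L})$ over $\F$. It is superadditive, so $a(L)/L$ converges to its supremum $\nu$. This gives (\ref{lower}). Take a minimizer for $a(L)$ and let $s_L$ maximize $\log m(B_{e^s})-(\nu+L^{-1/2})s$ on $[0,L]$. Then $(\nu+L^{-1/2})s_L\leq\nu L$, so $L-s_L\to\infty$. Any limit of these minimizers, rescaled by $e^{-s_L}$, is extremal.
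\end{demo}

\subsection{The maximum principle at the base point.}

The normalized heat kernels of $M$ with pole $o$ subconverge, smoothly on the charts, to a solution $H_t$ of the heat equation with $\int H_t\,dm=1$. It inherits the bounds of \cite{LY}:
\begin{equation}\label{gauss}
c\,e^{-Cr^2/t}\leq m(B_{\sqrt t})H_t\leq C e^{-cr^2/t},\qquad |\nabla\log H_t|\leq C\left(t^{-1/2}+r/t\right).
\end{equation}
So $G=\int_0^\infty H_t\,dt$ is harmonic on $X^*$ and $G\asymp r^2/m(B_r)$.

\begin{lem}\label{max}
Let $X$ belong to a stable family with exponent $\nu$. If $u$ is subharmonic near $\overline{B_R}\setminus\{o\}$ and $u\leq o(G)$ at $o$, then $u\leq\max_{r=R}u$ in $B_R$. This applies when $u=O(r^{-a})$ with $a<\nu-2$.
\end{lem}

\begin{demo}
Apply the maximum principle to $u-\epsilon G$. The last assertion follows from (\ref{lower}).
\end{demo}

We will combine this with the Bochner formula and the refined Kato inequality. If $u$ is a harmonic function on a chart, or a harmonic map to a nonpositively curved manifold, they show that
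\begin{equation}\label{kato}
|du|^q\ \text{ is subharmonic, where }\ q=\frac{n-2}{n-1}<1 .
\end{equation}

\section{The heat flow and the growth of Killing fields.}

In this section $X$ is an extremal member of a stable family with exponent $\nu$. Set
$$f_t=-\log H_t,\qquad A=2t\Hess f_t,\qquad t=e^{2s}.$$
The tensor $A$ is an endomorphism of the $n$-dimensional tangent spaces of the charts. We write $A^v$ and $A^h$ for its diagonal blocks, tangent and normal to the orbits.

Choose $x(0)$ at random with law $H_1m$ and solve $dx/ds=2t\nabla f_t$. This invariant flow preserves the principal set. By (\ref{gauss}), a trajectory which reaches $o$ in a bounded time interval spends a time at least $c\epsilon$ in $B_\epsilon$. Since $m(B_\epsilon)=o(\epsilon)$, this happens with probability zero. The heat equation is the continuity equation of the flow, so $x(s)$ has law $H_tm$. Along a trajectory,
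\begin{equation}\label{transport}
\frac{d}{ds}\log H_t=-\tr A,\qquad \nabla_sZ=AZ\quad(Z\in\n),
\end{equation}
where the second equation holds because $[Z,\nabla f_t]=0$. Thus the logarithmic derivative of the volume element of a subspace of $\n$ is the trace of $A$ on that subspace.

We write $\av{u}=L^{-1}\int_0^Lu(x(s),s)\,ds$, and $\Exp$ for the expectation. By (\ref{gauss}) and lemma \ref{uniform}(b), the point $x(s)$ is $\delta$-thick and satisfies $\delta\leq e^{-s}r\leq\delta^{-1}$, outside an event whose probability tends to zero with $\delta$, uniformly in $s$. We refer to this as \emph{tightness}.

\begin{prop}\label{sum}
As $L\to\infty$, we have $\Exp\av{|A|^2}\leq\nu+o(1)$ and, in $L^1$,
$$\av{\tr A}\to\nu,\qquad\av{\tr A^v}\to\nu-d,\qquad\av{\tr A^h}\to d .$$
\end{prop}

\begin{demo}
We first work on $M$, with $S(t)=\int f_tH_t$. The entropy formulas \cite{Ni} and the estimates of \cite{LY} give
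$$S''=-2\int|\Hess f_t|^2H_t,\qquad 0\leq2tS'\leq n,\qquad S=\log V(\sqrt t)+O(1).$$
Hence $\int|A|^2H_t=\frac{d}{ds}(S-tS')$. We integrate in $s$ and pass to the limit with Fatou's lemma. On $X$ this gives
$$\int_0^L\!\!\int|A|^2H_t\,dm\,ds\leq\log m(B_{e^L})+C\leq\nu L+C .$$

Now $\log m(B_{e^L})=\nu L+o(L)$. So (\ref{transport}), tightness and (\ref{gauss}) show that $\av{\tr A}\to\nu$ in probability. Since $\tr A^v=\frac d{ds}\log w$, lemma \ref{uniform}(c) gives $\av{\tr A^v}\to\nu-d$ in the same way. These random variables are bounded in $L^2$, so they converge in $L^1$.
\end{demo}

\begin{cor}\label{speed}
We have $d\leq\nu$. For each $\beta>\sqrt{\nu-d}$ there is $\delta>0$ with the following property. For all large $R$, some path joins a point with $r\asymp1$ to a $\delta$-thick point with $r\asymp R$, in such a way that along any part of it the length of every $Z\in\n$ is multiplied by at most $R^\beta$.
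\end{cor}

\begin{demo}
Since $|A^h|^2\geq2\tr A^h-d$, the proposition gives $\Exp\av{|A^v|^2}\leq\nu-d+o(1)$. So $\av{|A^v|^2}\leq\beta^2$ with a probability bounded away from zero. By tightness, one of these trajectories has the required endpoints, with $R=e^L$. Finally $\frac d{ds}\log|Z|\leq|A^v|$.
\end{demo}

\section{The gap between quadratic and cubic growth.}

Theorem \ref{gap} follows from lemma \ref{exponent} and the next statement.

\begin{prop}\label{three}
Every stable family has $d\geq2$ and $\nu\geq3$.
\end{prop}

If $d=1$, then $X^*=(0,\infty)$ by lemma \ref{uniform}(a). The Riccati and Gauss equations show that $w''/w$ is the scalar curvature of the orbits, which is nonpositive because $\n$ is nilpotent. So $w$ grows at most linearly, contrary to $\nu>2$.

Since $d\leq\nu$, it remains to exclude an extremal $X$ with $d=2$ and $2<\nu<3$. We consider such an $X$ for the rest of the section.

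\subsection{The end of a two-dimensional limit.}

A two-dimensional quotient is a riemannian orbifold \cite{LT}. So $X^*$ is a surface with cone points of angles $2\pi/l$, geodesic boundary edges, and corners of angles $\pi/l$, where $l\geq2$. An edge is either a mirror, on which $w>0$, or an \emph{axis}, on which $w=0$. By compactness, the orders $l$ are bounded, and so is the number of edges meeting any $\Omega_R$. If $K$ is the Gauss curvature, (\ref{oneill}) implies
\begin{equation}\label{cd}
Kg_X-\Hess_X\log w\geq\frac{(d\log w)^2}{n-2}.
\end{equation}

\begin{lem}\label{end}
Outside a compact set, $X$ is a half-cylinder or a half-strip without cone points. Each side of the strip is a single mirror or a chain of axes.
\end{lem}

\begin{demo}
We claim that $\{r\geq1\}$ has finite genus and meets only finitely many cone points, compact mirrors and compact boundary components. Otherwise we can find three disjoint compact cuts in $X^*$, whose union does not disconnect $X$, of one of the following kinds:
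\begin{itemize}
\item an arc between two cone points of the same order $l$;
\item a compact mirror;
\item a closed curve, or an arc between two boundary components.
\end{itemize}
Assign the group $\mathbb Z_l$ to a cut of the first kind and $\mathbb Z_2$ to the others, and let $\Gamma$ be the free product of the three groups. Glue copies of the cut space, indexed by $\Gamma$, so that crossing a cut multiplies the index by the corresponding generator. Along a mirror, this means gluing by reflection. We obtain a proper length space $\tilde X$, on which $\Gamma$ acts properly by measure preserving isometries.

The metric and $w$ are smooth across the cuts in the interior of $\tilde X$. The remaining cone angles are less than $2\pi$, and the boundary angles are at most $\pi$. So a minimizing geodesic between smooth interior points stays in the smooth interior, unless it passes through a copy of $o$. Near such a copy, $\tilde X$ is isometric to $X$, where geodesics do not branch \cite{Den}. Hence, from a fixed point, the minimizing geodesics through copies of $o$ cover only a countable union of curves. The Bishop-Gromov argument therefore applies, and (\ref{cd}) shows that $\tilde X$ has polynomial volume growth. But $\Gamma$ has exponential growth. This proves the claim.

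A noncompact edge or boundary component which meets $\{r\geq1\}$ meets either $\Omega_1$ or every large $\Omega_R$, so there are finitely many of these as well. The surface is thus of finite type at infinity, and it has one end by lemma \ref{uniform}(a).
\end{demo}

\begin{lem}
The end of $X$ contains an axis.
\end{lem}

\begin{demo}
Suppose not. By compactness, all its distant points are $\delta$-thick for a fixed $\delta$, so $w\to\infty$. After doubling along the mirrors if necessary, $wg_X$ is a complete metric on a half-cylinder. By (\ref{cd}), its curvature measure satisfies
$$\left(K-\tfrac12\Delta_X\log w\right)d\vol_2\geq\frac{|d\log w|^2}{2(n-2)}\,d\vol_2 .$$
The Cohn-Vossen inequality shows that $\log w$ has finite Dirichlet integral on the end. Then $w$ is constant on any blow-down of $X$. There $m(B_R)\asymp R^2$, contrary to (\ref{lower}).
\end{demo}

\subsection{The Killing fields commute.}

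Let $\mathcal E$ be the end. It is a half-strip with at most one mirror. Loops can be moved off the strata of codimension two in the charts, and the flows of $\n$ fix its center $\z$. So the monodromy of $\z$ over $\mathcal E$ comes from a single finite isotropy group.

For $\beta<1$ close to $1$, we use the part of the path of corollary \ref{speed} which follows its last entry into $\mathcal E$. We may first rescale so that its starting point lies outside $\mathcal E$. Write $|Z|_R$ for the length of $Z$ at its thick endpoint, and $|Z|_0$ for $\|Z\|$ at the entry point. Then
\begin{equation}\label{sub}
|Z|_R\leq R^\beta|Z|_0\qquad(Z\in\n).
\end{equation}
We claim that
\begin{equation}\label{center}
|Z|_R\geq c|Z|_0\qquad(Z\in\z).
\end{equation}
A Killing field satisfies $\frac12\Delta|Z|^2=|\nabla Z|^2\geq2|\nabla|Z||^2$, so $\log|Z|$ is subharmonic. Take $Z\in\z$ with $|Z|_0=1$ and let $u$ be the maximum of $\log|Z|$ over its finitely many branches. This is a subharmonic function on $\mathcal E$. Let $u_0$ and $u_R$ be its maxima on $\partial\mathcal E$ and on $\{r=R\}$, where $\partial\mathcal E$ is the compact frontier of the end. Fix a principal point $x_0\in\mathcal E$ with $G(x_0)\leq\frac12\min_{\partial\mathcal E}G$. Comparison with $G$ gives
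$$u(x_0)\leq u_R+\tfrac12(u_0-u_R)_+ .$$
Since $u(x_0)\geq-C$ and $u_0\leq C$, we get $u_R\geq-C$. Lemma \ref{uniform}(a) and thickness then give (\ref{center}).

Let $\z=\z_1\subset\z_2\subset\cdots$ be the upper central series, and give each $\z_j/\z_{j-1}$ the two quotient norms. The lower bound (\ref{center}) holds on all of these quotients, by induction on $j$. Indeed, if $Z\in\z_j/\z_{j-1}$ has $|Z|_0=1$, some $W$ with $|W|_0=1$ has $|[Z,W]|_0\geq c$ in the preceding quotient. Then (\ref{bracket}) and (\ref{sub}) give
$$c\leq|[Z,W]|_R\leq CR^{\beta-1}|Z|_R .$$
So, on the orthogonal sum of the quotients, all the singular values of $|\cdot|_R$ relative to $|\cdot|_0$ are at least $c$. Their product is comparable to the value of $w$ at the endpoint.

Suppose that $\n$ is not abelian, and let $j\geq2$ be minimal with $[\z_2,\z_j]\neq0$. The bracket induces a nonzero map $\z_2/\z_1\times\z_j/\z_{j-1}\to\z$. By (\ref{bracket}) and (\ref{center}), a pair of $|\cdot|_0$-unit vectors in these quotients satisfies
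$$|Z\wedge W|_R\geq cR\,|[Z,W]|_R\geq cR .$$
So the product of the two largest singular values is at least $cR$. Hence $w\geq cR$ at the endpoint, and $m(B_R)\geq cR^3$. This contradicts $\nu<3$, so $\n$ is abelian.

\subsection{Conclusion.}

For commuting Killing fields of a Ricci flat metric, the twist functions $*(Z_1\wedge\dots\wedge Z_{n-2}\wedge dZ_a)$ are constant \cite{ER}. They vanish on an axis, so the horizontal distribution is integrable. The Ricci equations then give $\Delta_Xw=0$.

Where $\nabla w\neq0$, we therefore have $\Delta_X\log|\nabla w|=K$. Let $\tau$ be a horizontal unit vector orthogonal to $\nabla w$. The laplacian of the charts is $\Delta_X+\nabla\log w\cdot\nabla$, and $\Hess_Xw$ is trace free, so
$$\Delta\log|\nabla w|=K-\Hess_X\log w\,(\tau,\tau)\geq0$$
by (\ref{cd}). The function $\log|\nabla w|$ is locally bounded above, so it extends as a subharmonic function across $\{w=0\}$, which has codimension at least two.

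By lemma \ref{uniform}(c), $|\nabla w|\leq Cm(B_r)/r^3$. This is $O(r^{-1})$ at $o$ and tends to zero at infinity. Lemma \ref{max}, applied to a small power of $|\nabla w|$, shows that $w$ is constant. This is absurd, and proposition \ref{three} is proved.

\section{Self-similar limits.}

\subsection{Finite monodromy.}

This paragraph does not use self-similarity. Let $\ab=\n/\n^2$, and let $\Lambda\subset GL(\ab)$ be the monodromy group, obtained by continuation along closed paths. Let $\hat X$ be the quotient by $\G$ of the set of pairs formed by a point $x$ of a chart and an isomorphism $\ab\to\ab_x$ obtained by continuation. The flows of $\n$ act trivially on $\ab$. So $\hat X$ has the same charts and Killing fields as $X^*$, with a smaller pseudogroup. The group $\Lambda$ acts properly on $\hat X$, with quotient $X^*$. We write $\hat B_R$ for the preimage of $B_R\setminus\{o\}$.

\begin{prop}\label{mono}
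Every stable family contains a stable family on which $\Lambda$ is finite, of constant order. On this subfamily, lemma \ref{uniform}(a) also holds on $\hat X$.
\end{prop}

\begin{demo}
Take $X$ in the family and a smooth function $\chi\geq0$, $\chi\not\equiv0$, supported in $\Omega_1$. Choose $\psi\geq0$ with compact support in $\hat X$ such that $\sum_\lambda\psi\circ\lambda=1$ over $\Omega_1$. Let $u$ be the minimal nonnegative solution of $(-\Delta+\chi)u=\chi\psi$ on $\hat X$. By monotone convergence, $U=\sum_\lambda u\circ\lambda$ is the minimal solution of $(-\Delta+\chi)U=\chi$. So $0<U\leq1$. Lemma \ref{max}, applied to $-U$, gives $U\geq c$ on $B_{1/2}$.

For coefficients $|c_\lambda|\leq1$, the function $\sum c_\lambda u\circ\lambda$ is harmonic on $\hat B_1$ and bounded by $1$. Let $v$ be the supremum of the lengths of the gradients of all these functions. It is $\Lambda$-invariant and continuous, and interior estimates give $v\leq C/r$ near $o$. By (\ref{kato}), $v^q$ is subharmonic. Since $q<1\leq\nu-2$, lemma \ref{max} shows that $v$ is bounded on $B_{1/2}$. By duality, the map
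$$\hat B_{1/2}\to\ell^1(\Lambda),\qquad x\mapsto(u(\lambda x))_\lambda$$
is Lipschitz along paths. Its norm is at least $c$.

Lift a geodesic issuing from $o$ to a path $\gamma(r)$ in $\hat X$. Along $\gamma$, our map converges as $r\to0$ to a nonzero $\mu\in\ell^1(\Lambda)$. The set where $\mu$ is maximal is finite, so its stabilizer $\Lambda_0$ under right translation is finite. Suppose $\lambda$ is the monodromy of a loop of length at most $Lr$ based at $\gamma(r)$. Then
$$\|\mu(\cdot\,\lambda)-\mu\|_1\leq C(L+1)r ,$$
so $\lambda\in\Lambda_0$ once $r$ is small in terms of $L$. Every loop in a blow-up of $X$ at $o$ is a limit of such loops. So the monodromy group of a blow-up has order at most $|\Lambda_0|$.

For the same reason, the order of $\Lambda$ can only drop in a limit. Take the closure of the rescalings of a member with minimal order. There, at each scale $R$, all of $\Lambda$ is represented by loops of length $O(R)$ on which $r\asymp R$, since otherwise the order would drop again. This gives the last assertion.
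\end{demo}

From now on, we assume that $M$ has a self-similar asymptotic cone. We choose $\F$ as in this proposition, inside the closure of the rescalings of a limit over that cone. All members of $\F$ then have this same underlying pointed metric space.

For $\eta\in\ab^*\subset\n^*$, let $|\eta|_R$ be the supremum, over the points of $\hat X$ with $r=R$, of the norm dual to $\|\cdot\|$. It is comparable to the riemannian norm of $\eta$ on the orbit at any $\delta$-thick point with $r\asymp R$. Likewise, each $\n^j/\n^{j+1}$ has a norm $|\cdot|_R$ comparable to its riemannian quotient norm at these points.

\subsection{A Liouville theorem.}

The next lemma is the only place where self-similarity is used.

\begin{lem}\label{closed}
Let $X\in\F$, $p\neq1$, and $\eta\in\ab^*$ with $|\eta|_R\leq R^{-p}$ for all $R>0$. Then $\hat X$ carries a weakly closed measurable one-form $\omega$ with $|\omega|\leq Cr^{-p}$ and $\omega(Z)=\eta(Z)$ for all $Z\in\n$.
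\end{lem}

\begin{demo}
The dimension of the stratum through $x$ is that of the euclidean factor of the tangent cone at $x$, and the other nearby strata have larger dimension. So each curve $s\mapsto\delta_sx$ stays in one stratum. A field $Z\in\n$ vanishing at $x$ can therefore be continued along this curve inside its zero set, where $|\nabla Z|$ is constant. This gives $|\eta(Z)|\leq C_ZR^{1-p}$ for all $R$. Thus $\eta$ vanishes on all isotropy algebras.

It follows that $\eta$ defines an invariant one-form on each orbit. We pull these forms back to tubular neighbourhoods by the nearest point projections, and patch them with an invariant partition of unity. By the compactness of $\F$, this can be done uniformly at all scales. We obtain a smooth one-form $\theta$ on $\hat X$ with
$$\theta(Z)=\eta(Z),\qquad|\theta|+r|d\theta|\leq Cr^{-p}.$$
Cartan's formula gives $\iota_Zd\theta=0$, so $d\theta$ descends to the orbit space.

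On the orbifold formed by the principal points and the mirrors, $(\delta_s)$ is the flow of a smooth homothetic field $\xi$. We claim that $|\xi|\leq Cr$. By homogeneity, it suffices to bound $\xi$ near each singular point of $X^*$. Fix a small closed ball $D$ of principal points near it, and let $x$ be a nearby principal point. Minimizing geodesics from $x$ to $D$ stay in the principal set, whose curvature is bounded below. By Bishop's inequality, their initial directions $v$ fill a set of measure at least $c$ in the unit sphere. Differentiating $d(\delta_sx,\delta_sy)=e^sd(x,y)$ gives $|\langle\xi(x),v\rangle|\leq C$ for almost all $y\in D$. A set of measure $c$ cannot lie in a thin neighbourhood of an equator, so $|\xi(x)|\leq C$.

Lift $\xi$ and its flow to $\hat X$, and set
$$\alpha=\int_{-\infty}^0\delta_s^*(\iota_\xi d\theta)\,ds\quad\text{if }p<1,\qquad
\alpha=-\int_0^{\infty}\delta_s^*(\iota_\xi d\theta)\,ds\quad\text{if }p>1 .$$
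The integrand is bounded by $Ce^{(1-p)s}r^{-p}$, and $|\delta_s^*d\theta|\leq Ce^{(1-p)s}r^{-1-p}$. Hence $|\alpha|\leq Cr^{-p}$ and $d\alpha=d\theta$ on this orbifold. In a chart, $\omega=\theta-\alpha$ is bounded and closed away from strata of codimension at least two. So it is weakly closed.
\end{demo}

\begin{prop}[Liouville theorem]\label{liouville}
Let $X\in\F$ and $0<p\leq\sqrt{\nu-2}$, $p\neq1$. If $\eta\in\ab^*$ satisfies $\sup_{R>0}R^p|\eta|_R<\infty$, then $\eta=0$.
\end{prop}

\begin{demo}
Since $\nu\geq3$, we have $p<\nu-2$ and $2p<\nu$. By (\ref{lower}), the form $\omega$ of the lemma has mean square at most $CR^{-2p}$ on $\hat B_R$. Subtract from $\omega$ its orthogonal projection onto the $L^2$ closure of $dC_c^\infty(\hat B_R)$, and call the result $\omega_R$. It is closed and coclosed, hence smooth. It has the same mean square bound, and $\omega_R(Z)=\eta(Z)$.

On $\hat B_{R/2}$ we have $\omega_R-\omega_{R/2}=du$, where $u$ is harmonic with finite energy. The mean value inequality gives $|du|=O(m(B_r)^{-1/2})$ near $o$. Integrating along radial geodesics, we find $|u|=O(G^{1/2})$. We apply lemma \ref{max}, always after taking the maximum over $\Lambda$. It shows first that $u$ is bounded near $o$. Then $|du|=O(r^{-1})$, so it applies to $|du|^q$ and gives
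$$\sup_{\hat B_{R/4}}|\omega_R-\omega_{R/2}|\leq\max_{r=R/4}|du|\leq CR^{-p}.$$

Let $r(x)\leq R/8$, and choose $\rho=2^{-j}R$ between $4r(x)$ and $8r(x)$. The mean value inequality gives $|\omega_\rho|(x)\leq C\rho^{-p}$. Summing the preceding estimate over the dyadic radii between $\rho$ and $R$, we get
$$|\omega_R|\leq Cr^{-p}\quad\text{on }\hat B_{R/8}.$$
But $|\omega_R|$ is subharmonic by the Bochner formula, and $p<\nu-2$. So lemma \ref{max} improves this to $|\omega_R|\leq CR^{-p}$. Evaluating on $Z$ at a fixed point and letting $R\to\infty$, we obtain $\eta(Z)=0$.
\end{demo}

\subsection{Slow directions and linear directions.}

We now fix an extremal $X\in\F$. The first half of the next proof is the exponential dichotomy argument of \cite{SaSe}.

\begin{lem}\label{split}
There are monodromy invariant subspaces $E_j\subset\n^j/\n^{j+1}$ such that, as $R\to\infty$,
$$|Z|_R\leq R^{o(1)}\quad(Z\in E_j),\qquad|\eta|_R\leq R^{-1+o(1)}\quad(\eta\in E_j^\perp),$$
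where $E_j^\perp$ is the annihilator of $E_j$.
\end{lem}

\begin{demo}
Take $p$ as in proposition \ref{liouville}, and set $N_s(\eta)=e^{ps}|\eta|_{e^s}$ for $\eta\in\ab^*$. There is $\ell$ such that, for all $\eta$ and $s$, some $s'$ with $|s'-s|\leq\ell$ satisfies $N_{s'}(\eta)\geq2N_s(\eta)$. Otherwise a limit of rescalings would contradict the proposition. By iteration, each $s$ is the start of a \emph{chain}, with steps of size at most $\ell$, along which $N(\eta)$ at least doubles at each step. Note also that $N$ changes by a bounded factor on intervals of bounded length.

Let $S_p$ be the space of those $\eta$ for which $N_s(\eta)$ stays bounded as $s\to+\infty$, and let $S'$ be a complement. For $s_2\geq s_1\geq0$, we claim that
\begin{equation}\label{dicho}
N_{s_2}\leq Ce^{-c(s_2-s_1)}N_{s_1}\ \text{ on }S_p,\qquad
N_{s_2}\geq c\,e^{c(s_2-s_1)}N_{s_1}\ \text{ on }S'.
\end{equation}
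For a nonzero element of $S_p$, the chain starting at $s_2$ must pass to the left of $s_1$. This takes at least $(s_2-s_1)/\ell$ steps, which gives the first inequality. For a nonzero element of $S'$, the value of $N$ at some $s>0$ exceeds its supremum on $[-\ell,0]$. By compactness of the unit sphere, $s$ can be taken bounded. The chain starting there stays positive and tends to $+\infty$. Comparing its first points beyond $s_1$ and beyond $s_2$ gives the second inequality.

Applied on an interval of large fixed length, (\ref{dicho}) shows that the $N_s$-angle between $S_p$ and $S'$ is bounded below. So the quotient norms on $\ab^*/S_p$ are bounded below for $s\geq0$. Dually,
\begin{equation}\label{dual}
|Z|_R\leq CR^p|Z|_1\qquad(Z\in S_p^\perp,\ R\geq1).
\end{equation}
It also follows from (\ref{dicho}) that $S_p$ is locally constant in $p$. Let $S$ be its value for $0<p<1$. Then $E_1=S^\perp$ has the required properties.

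Moreover, every $Z\in\ab$ satisfies
\begin{equation}\label{linear}
|Z|_R\leq R^{1+o(1)}.
\end{equation}
If $\nu=3$, this is corollary \ref{speed}, because $d\geq2$. If $\nu>3$, that corollary and (\ref{dicho}) give $S_p=0$ for $p=\sqrt{\nu-2}$. Hence $S_p=0$ for all $p\in(1,\sqrt{\nu-2}]$, and (\ref{dual}) applies.

The iterated bracket maps $\ab^{\otimes j}$ onto $\n^j/\n^{j+1}$, with norm at most $CR^{1-j}$. Since its rank is constant on the compact family $\F$, it has a right inverse of norm at most $CR^{j-1}$. Let $E_j$ be spanned by the brackets with at least one entry in $E_1$. By (\ref{linear}), their norms are at most $R^{o(1)}$. An element of $E_j^\perp$ pulls back to an element of $S^{\otimes j}$, so its norm is at most $CR^{j-1}R^{-j+o(1)}$.
\end{demo}

\subsection{Conclusion.}

We can now prove theorem \ref{main}.

\medskip
\noindent\emph{The exponent is an integer.}
Let $F^j$ be the preimage of $E_j$ in $\n^j$. At a principal point, let $E$ be the sum over $j$ of the orthogonal complements of $\n^{j+1}$ in $F^j$. It is a subspace of the tangent space to the orbit. Let $\Pi$ be the orthogonal projection of the $n$-dimensional tangent space with kernel $E$, and let $k$ be its rank.

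By (\ref{transport}), $\tr_EA$ is the logarithmic derivative of the product of the volume elements of the $E_j$. Similarly, $\tr(\Pi A)-\tr A^h$ is the logarithmic derivative of the product of the volume elements of the $\n^j/F^j$. So lemma \ref{split}, tightness and the $L^2$ bound of proposition \ref{sum} give
$$\Exp\av{\tr_EA}\leq o(1),\qquad\Exp\av{\tr(\Pi A)}\geq k-o(1).$$
Now
$$|A-\Pi|^2=\left(|A|^2-\tr A\right)+\tr_EA+\left(k-\tr(\Pi A)\right),$$
and each of the three terms has average at most $o(1)$. Therefore
$$\Exp\av{|A-\Pi|^2}\to0 .$$
Taking traces, we find $\nu=k$.

\medskip
\noindent\emph{The limit is a metric cone.}
Choose $s_i\to\infty$ such that the integral of $\int|A-\Pi|^2H_t\,dm$ over $[s_i-i,s_i+i]$ tends to zero. Rescale by $e^{-s_i}$ and pass to a limit in $\F$, together with $H_t$ and the flag $\n^1\supset F^1\supset\n^2\supset\cdots$. In this limit, $\phi_t=2tf_t$ satisfies $\Hess\phi_t=\Pi$ for all $t>0$. In particular, $\Pi$ extends smoothly to the whole of each chart.

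Since $\nabla\phi_t$ is horizontal, it is fixed by $\Pi$, so $|\nabla\phi_t|^2-2\phi_t$ is constant in space. The heat equation reads
$$\partial_t\phi_t=k-\frac{|\nabla\phi_t|^2-2\phi_t}{2t}.$$
Hence the $\phi_t$ differ by constants from a single function $\phi$. Letting $t\to0$ in (\ref{gauss}), we can normalize it so that $\phi\asymp r^2$ and $|\nabla\phi|\leq Cr$. Then $|\nabla\phi|^2=2\phi$. So $\sqrt{2\phi}$ has unit gradient and tends to zero only at $o$, which means that $\phi=r^2/2$.

Let $\xi=\nabla\phi$. For $Z\in\n$ we have $\nabla_\xi Z=\Pi Z$, and $\Pi$ preserves each member of the flag. So the flag is parallel along $\xi$, and $\nabla_\xi\Pi=0$. The flow of $\xi$ is defined on $X^*$ for all times. It preserves $E$ and $D=\operatorname{im}\Pi$, and pulls the metric back to
\begin{equation}\label{scale}
e^{2s}g_D+g_E .
\end{equation}
Horizontal vectors lie in $D$, so $X$ is a metric cone.

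\medskip
\noindent\emph{The charts split.}
Since $\Delta\phi=k$, elliptic estimates give $|\nabla^j\Pi|\leq C_jr^{-j}$. Along the flow, the components of $\nabla\Pi$ are thus $O(e^{-s})$ for all $s\in\R$. On the other hand, by (\ref{scale}):
\begin{itemize}
\item the norm of the integrability tensor of $D$ is multiplied by $e^{-2s}$;
\item the norm of the second fundamental form of $D$ is unchanged;
\item the norm of the integrability tensor of $E$ is multiplied by $e^s$.
\end{itemize}
All three tensors therefore vanish, and locally $g=g_D(x)+Q(x,z)$, where $Q(x,\cdot)$ is the metric of the leaves of $E$.

The intrinsic curvature of these leaves is unchanged by the flow. The norm of the leafwise covariant derivative of $\partial_xQ$ is multiplied by $e^{-s}$. Both are $O(e^{-2s})$, so both vanish. The metrics $Q(x,\cdot)$ are thus flat, with a common connection, and in affine coordinates
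$$g=g_D(x)+Q_{ab}(x)\,dz^adz^b .$$
The Ricci equations in the $z$ directions say that $Q$ is a harmonic map from the chart to $GL(n-k)/O(n-k)$, which is nonpositively curved. The length of its differential is a constant multiple of $|\nabla\Pi|$. By (\ref{kato}), $|\nabla\Pi|^q$ is a subharmonic function on $X^*$, and it is $O(r^{-q})$ with $q<\nu-2$. Lemma \ref{max} gives $\nabla\Pi=0$.

So each chart is locally a product of $g_D$ and a flat $\R^{n-k}$ tangent to the orbits. The metric $g_D$ is Ricci flat and $\Hess(r^2/2)=g_D$, so $g_D=dr^2+r^2h$ with $\Ric_h=(k-2)h$. This proves theorem \ref{main}.

\section{Applications.}

\subsection{Manifolds with a unique asymptotic cone.}

Let us prove corollary \ref{unique}. If $(X,o)$ is the only asymptotic cone, it is isometric to all its rescalings. Its homotheties fixing $o$ act effectively on the principal set, so they form a Lie group. The ratio maps this group onto $\R_{>0}$ with compact kernel. Hence some one-parameter subgroup has ratio $e^s$, and theorem \ref{main} applies.

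Finite topological type follows as in \cite{SS}. Since $X$ is a metric cone, every point $x$ with $r(x)=R$ large is at distance $\epsilon R$ from a point $y$ with $r(y)=(1+\epsilon-o(1))R$. For a small fixed $\epsilon$, (\ref{decay}) and Toponogov's theorem show that the direction from $x$ to $y$ makes an obtuse angle with every minimizing direction to $o$. So $r$ has no critical point outside a compact set.

\begin{cor}
Assume (\ref{decay}) and (\ref{growth}), and that the measured asymptotic cone $(X,o,m)$ is unique. Then $V(\lambda t)/V(t)\to\lambda^k$ as $t\to\infty$, for an integer $k\geq3$. If $\dim X=k$, the local models split as in theorem \ref{main} along every sequence of rescalings.
\end{cor}

\begin{demo}
In the limit constructed above, $\Delta(r^2/2)=k$, so $m(B_\lambda)=\lambda^k$. If $\dim X=k$, the principal set is Ricci flat and $w$ is constant. For any limit over $(X,m)$, (\ref{oneill}) then gives $T=I=0$. The charts are thus local products. Their nilpotent factor is Ricci flat, hence flat.
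\end{demo}

\subsection{K\"ahler manifolds.}

\begin{cor}
In theorem \ref{main}, the local models are flat if $k\leq4$. They are also flat if $M$ is K\"ahler and $k$ is odd.
\end{cor}

\begin{demo}
If $k\leq4$, the Einstein metric $h$ has constant curvature. In the K\"ahler case, the local euclidean de Rham factor of the charts has even dimension. When $k$ is odd, it is therefore strictly larger than $\R^{n-k}$. Write $\nabla(r^2/2)=\xi_0+\xi_1$, with $\xi_0$ tangent to this factor and $\xi_1$ orthogonal to it. Then $\xi_0\not\equiv0$.

The function $|\xi_1|^2/r^2$ on $X^*$ is dilation invariant, so it attains a minimum, which is less than $1$. Its gradient vanishes there, which forces $\xi_1=0$. But $\xi_1$ is a proper homothety of the complementary factor, and a metric is flat near a zero of such a field. By analyticity, all the charts are flat.
\end{demo}

\subsection{Examples.}

\begin{ex}\normalfont
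Let $(\Sigma^{k-1},h)$ be a closed manifold with $\Ric_h=(k-2)h$, $k\geq3$. For a suitable period of $\tau$, the Schwarzschild type metric
$$\frac{d\rho^2}{1-\rho^{2-k}}+(1-\rho^{2-k})\,d\tau^2+\rho^2h$$
is complete and Ricci flat on $M=\R^2\times\Sigma$. It has quadratic curvature decay, $V(t)\asymp t^k$, and asymptotic cone $C(\Sigma)$. If an isometry $\sigma$ of $\Sigma$ generates a dense subgroup of a torus $T$, the mapping torus of $\sigma$ acting on $M$ has the same growth, and its asymptotic cone is $C(\Sigma)/T$. So $k$ may exceed $\dim X$.
\end{ex}

\begin{ex}\normalfont
ALG gravitational instantons \cite{Hei} and the Taub-NUT metric have growth of orders $2$ and $3$, so both ends of the gap in theorem \ref{gap} are attained. The instantons of \cite{Hei} with growth $t^{4/3}$ have quadratic curvature decay, and their asymptotic cone is a half-line. So integrality fails below quadratic growth. Their products with a line have growth $t^{7/3}$, and their asymptotic cone is a half-plane. So both theorems need (\ref{decay}).
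\end{ex}

\begin{ex}\normalfont
Among orbifolds, self-similarity cannot be dropped from theorem \ref{main}. Consider the Gibbons-Hawking metric with potential $\sum_{j\geq0}2^{j-1}|x-b^je|^{-1}$, where $e\in\R^3$ is a unit vector and $b>2$. It is a complete hyperk\"ahler orbifold. Away from the poles, the potential is comparable to $|x|^{-a}$, with $a=1-\log2/\log b$, and its rescalings by powers of $b$ converge. So the curvature decays quadratically, and the order of growth is $(6-2a)/(2-a)$, which takes every value between $3$ and $4$. The flux of the circle bundle increases at each pole, and this is the obstruction that lemma \ref{closed} removes.
\end{ex}

\end{document}
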